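\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[DIV=10]{typearea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\title{Isomorphism of $L^p$-crossed products by minimal homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in[1,\infty)\setminus\{2\}$. We show that the $L^p$-crossed products of two minimal homeomorphisms of infinite compact metric spaces are isomorphic as complex algebras if and only if the homeomorphisms are flip conjugate. This answers a question of Phillips. We also describe the isomorphisms themselves. For Cantor minimal systems, irrational rotations and $L^p$-Cuntz algebras, each of them is an isometric diagonal preserving isomorphism followed by an inner automorphism.
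\end{abstract}

\maketitle

\section{Introduction}

\emph{$L^p$-crossed products} were introduced by Phillips in \cite{Ph}. The $L^p$-crossed product $F^p(\Z,X,\alpha)$ of a homeomorphism $\alpha$ of a compact metric space $X$ is a Banach algebra generated by a copy of $C(X)$, called \emph{the diagonal}, and an invertible isometry that implements $\alpha$, together with its inverse. For $p=2$ it is the usual crossed product $C^*$-algebra.

The $C^*$-algebra forgets a great deal about $\alpha$. Giordano, Putnam and Skau showed in \cite{GPS} that for a Cantor minimal system it remembers exactly the strong orbit equivalence class, which does not even determine the entropy \cite{BH}. Phillips asked in \cite[Question 8.2]{Ph} what can be recovered about a minimal homeomorphism from the isomorphism class, or from the isometric isomorphism class, of $F^p(\Z,X,\alpha)$ when $p\ne2$.

Choi, Gardella and Thiel settled the isometric half of the question in \cite{CGT}. They proved that an isometric isomorphism preserves the diagonal and gives a continuous orbit equivalence, and hence, by a theorem of Boyle (see \cite{BT}), a flip conjugacy. Their method has been extended to contractive homomorphisms in \cite{GG}. It does not apply to isomorphisms that distort the norm, since already inner automorphisms move the diagonal. Such isomorphisms were studied for $\ell^p$ uniform Roe algebras in \cite{BV}; for isomorphisms of $\ell^1$-crossed products, see \cite{GR}. To our knowledge the other half of the question has remained open.

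Our results have an algebraic precedent in an idea of Carlsen \cite{Car}, who extended work of Johansen and S\o rensen \cite{JS} (see \cite{Ste} for a groupoid version). A diagonal coefficient of a projection in a Leavitt path algebra over $\Z$ is a sum of squares, and integrality leaves room for only one nonzero term. Projections are therefore diagonal, so every $*$-isomorphism is diagonal preserving and comes with an isomorphism of groupoids.

We prove analogous results for isomorphisms that respect neither an involution nor the norm. The inequality $p\neq 2$ is used twice. First, a sum of squares can only be comparable with a sum of $p$th powers if it has large terms, which forces the image of the diagonal to have atoms (Lemma \ref{atomic}). Second, after compression to small open sets, the images of diagonal projections are diagonal up to a small error in norm (Proposition \ref{monomial}). What makes the second step possible is that minimality forces the distortion of the norm to disappear at small scales (Lemma \ref{tensor}).

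We conclude that an arbitrary isomorphism is locally similar to an isometric diagonal preserving one (Theorem \ref{local}). A dimension count then gives a flip conjugacy (Theorem \ref{main}) and, in many cases, a global similarity (Corollary \ref{inner}).

Section \ref{dn} contains definitions and some elementary facts. The results are stated and discussed in Section \ref{results} and proved in Section \ref{proofs}.

\section{Definitions and notation}\label{dn}

Throughout, $p\in[1,\infty)\setminus\{2\}$ is fixed and all algebras are complex. We write $\delta_x$ for the standard basis vectors of an $\ell^p$-space, and $M_{yx}=(M\delta_x)(y)$ for the matrix entries of an operator $M$. Bounded functions are identified with diagonal operators.

\subsection{Groupoids}
By a \emph{groupoid} we mean a second countable, locally compact, Hausdorff, \'etale groupoid $\G$ with compact unit space $X$. Its range and source maps are $r$ and $s$. For $W\subseteq X$ we put $\G|_W=r^{-1}(W)\cap s^{-1}(W)$. A unit is \emph{free} if its isotropy group is trivial. The groupoid is \emph{minimal} if every orbit is dense. It is \emph{effective} if the free units are dense, in which case they are comeagre.

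A \emph{bump} at $x\in X$ is a continuous function $g\colon X\to[0,1]$ that equals $1$ near $x$. We write $g\to x$ for limits over bumps whose supports shrink to $x$, and $W\to x$ for limits over open neighbourhoods shrinking to $x$.

\subsection{$L^p$-groupoid algebras}
For $x\in X$, convolution defines a representation $\lambda_x$ of $C_c(\G)$ on $\ell^p(s^{-1}(x))$. The \emph{reduced $L^p$-algebra} $F^p(\G)$ is the completion of $C_c(\G)$ in the norm $\sup_x\|\lambda_x(a)\|$ (see \cite{CGT,GL}). Its elements can be regarded as functions in $C_0(\G)$. For functions supported in an open bisection, the norm is the supremum norm. In particular $F^p(\G)$ contains $C(X)$, \emph{the diagonal}.

Suppose $\G$ is minimal and effective, and let $A=F^p(\G)$. The function $x\mapsto\|\lambda_x(a)\|$ is lower semicontinuous and constant on orbits, so every $\lambda_x$ is isometric. Let $X_0$ be the orbit of a free unit. We may thus regard $A$ as a subalgebra of $\B(\ell^p(X_0))$, with $a_{x'x}=a(\gamma)$ for the unique arrow $\gamma$ from $x$ to $x'$. Such arrows are dense in $\G$. For $W\subseteq X$, we let $1_W$ be the projection onto $\ell^p(W\cap X_0)$. The following hold for $a\in A$ and $x\in X_0$.
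\begin{enumerate}
\item[(F1)] $A$ is strongly dense in $\B(\ell^p(X_0))$.
\item[(F2)] $\lim_{W\to x}\|a1_W\|=\|a\delta_x\|$.
\item[(F3)] $\lim_{W\to x}\|1_W(a-a(x))1_W\|=0$.
\end{enumerate}
Indeed, bumps on $\G$ that shrink to an arrow converge strongly to a matrix unit, which gives (F1). For (F2) we may assume that $a\in C_c(\G)$. When $W$ is small, the columns of $a1_W$ have disjoint supports, and their norms are close to $\|a\delta_x\|$. To get (F3), apply (F2) to $g(a-a(x))$ and let $g\to x$.

The algebra $A$ is simple. To see this, note that a nonzero ideal contains an element $a$ with $a(x)=1$ for some $x\in X_0$. By (F3) there is a bump $g$ at $x$ for which $k=1+g(a-1)g$ is invertible. If $g'$ is a bump at $x$ with $gg'=g'$, then $g'=k^{-1}gag'$ is in the ideal, and by minimality so is $1$. Johnson's theorem \cite{Joh} says that a homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous. Hence every algebra isomorphism between the algebras considered here is bounded.

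\subsection{Crossed products and Cuntz algebras}
The groupoid of a homeomorphism $\alpha$ of $X$ is
\[\G_\alpha=\{(\alpha^n(x),n,x):x\in X,\ n\in\Z\},\]
and we call $n$ the \emph{degree} of $(\alpha^n(x),n,x)$. We put $F^p(\Z,X,\alpha)=F^p(\G_\alpha)$, and let $u_\alpha$ be the indicator function of the arrows of degree $1$. This is the reduced crossed product of \cite{Ph}. It coincides with the full one because $\Z$ is amenable \cite{BK}. If $X$ is infinite and $\alpha$ is minimal, then every unit of $\G_\alpha$ is free. Two homeomorphisms $\alpha$ and $\beta$ are \emph{flip conjugate} if $\alpha$ is conjugate to $\beta$ or to $\beta^{-1}$.

For $2\le n<\infty$, the \emph{$L^p$-Cuntz algebra} $\Oo_n^p$ is the algebra $F^p(\G)$ of the groupoid of the graph with one vertex and $n$ edges (see \cite[Section 7]{CGT}). This groupoid is minimal and effective. Its isotropy groups are trivial, except at the countably many eventually periodic paths, where they are infinite cyclic. By \cite[Section 7]{Ph}, the group $K_0(\Oo_n^p)$ is cyclic of order $n-1$ and is generated by $[1]$.

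\section{The main results}\label{results}

\begin{theorem}\label{main}
Let $p\in[1,\infty)\setminus\{2\}$, and let $\alpha$ and $\beta$ be minimal homeomorphisms of infinite compact metric spaces $X$ and $Y$. The following are equivalent.
\begin{enumerate}
\item[(1)] $F^p(\Z,X,\alpha)$ and $F^p(\Z,Y,\beta)$ are isomorphic as algebras.
\item[(2)] $F^p(\Z,X,\alpha)$ and $F^p(\Z,Y,\beta)$ are isometrically isomorphic.
\item[(3)] $\G_\alpha$ and $\G_\beta$ are isomorphic as topological groupoids.
\item[(4)] $\alpha$ and $\beta$ are flip conjugate.
\end{enumerate}
\end{theorem}

The equivalence of (2), (3) and (4) is known from \cite{CGT} and \cite{BT}. What is new is that (1) implies them. The proof rests on the following description of an arbitrary isomorphism.

\begin{theorem}\label{local}
Let $\G$ and $\Hh$ be minimal effective groupoids with infinite unit spaces $X$ and $Y$. Assume that the isotropy groups of $\G$ are abelian and that all but countably many units of $\G$ are free. Let $\phi\colon F^p(\G)\to F^p(\Hh)$ be an algebra isomorphism.

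Then there are nonempty open sets $W\subseteq X$ and $V\subseteq Y$, an isomorphism $c\colon\G|_W\to\Hh|_V$, a continuous homomorphism $\kappa\colon\G|_W\to\T$, and elements $w,w'\in F^p(\Hh)$ such that the isometric diagonal preserving map $\psi(a)=(\kappa a)\circ c^{-1}$ satisfies
\[\phi(a)=w\psi(a)w'\quad\text{and}\quad\psi(a)=w'\phi(a)w\qquad\text{for }a\in C_c(\G|_W).\]
If $X$ is totally disconnected, then $W$ can be taken to be any sufficiently small compact open neighbourhood of a suitable point, with $ww'=\phi(1_W)$ and $w'w=1_V$.
\end{theorem}

\begin{corollary}\label{inner}
\leavevmode
\begin{enumerate}
\item[(i)] In the situation of Theorem \ref{main}, suppose that $\check H^2(X,\Z)=0$, as is the case for the Cantor set and the circle. Then every algebra isomorphism $\phi\colon F^p(\Z,X,\alpha)\to F^p(\Z,Y,\beta)$ is given by
\[\phi(g)=w(g\circ f^{-1})w^{-1}\quad(g\in C(X)),\qquad \phi(u_\alpha)=w\,\omega u_\beta^{\pm1}w^{-1},\]
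where $w$ is invertible, $\omega\in C(Y,\T)$, and $f$ is a conjugacy from $\alpha$ to $\beta^{\pm1}$.
\item[(ii)] Every algebra automorphism of $\Oo_n^p$ is an isometric diagonal preserving automorphism followed by an inner automorphism.
\end{enumerate}
\end{corollary}

\begin{remark}
By Theorem \ref{main}, the topological entropy of $\alpha$ and the homeomorphism type of $X$ are invariants of the algebra $F^p(\Z,X,\alpha)$. An isomorphism $\G_\alpha|_W\cong\G_\beta|_V$ would not be enough for this. For example, such an isomorphism exists whenever $\beta$ is the first return map of $\alpha$ to a nonempty clopen set. It is the fact that $w$ belongs to the algebra in Theorem \ref{local} that allows us to compare return times.
\end{remark}

\begin{remark}
The implication (1)$\implies$(3) fails for free minimal actions of $\Z/2\times\Z$. Let this group act on $\T$ by $-1$ and by an irrational rotation $\alpha$, and let $A$ be the algebra of the transformation groupoid. Let $k\in A$ implement $-1$, let $z\in C(\T)$ be the coordinate function, and put $e=(1+k)/2$. Then $zez^{-1}=1-e$, so $A\cong M_2(eAe)$. By letting $eAe$ act on the even functions on an orbit, we see that $eAe\cong F^p(\Z,\T,\alpha^2)$. Thus $A$ is also isomorphic to the algebra of a free minimal action on the disconnected space $\Z/2\times\T$.
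\end{remark}

This example depends on $\T$ being connected, which suggests the following.

\begin{question}
Must two free minimal actions of countable groups on the Cantor set have isomorphic groupoids if their reduced $L^p$-crossed products are isomorphic as algebras?
\end{question}

\section{Proofs of the main results}\label{proofs}

We begin with the two places where $p\ne2$ is used. The first lemma is close to results in \cite{Boe} and \cite{MT}, and we do not claim it as new.

\begin{lemma}\label{atomic}
Let $X$ be a compact metric space and $\pi\colon C(X)\to\B(\ell^p)$ a bounded unital homomorphism. For each $x\in X$, the operators $\pi(g)$ converge strongly as $g\to x$ to an idempotent $P_x$, and $\pi(g)P_x=P_x\pi(g)=g(x)P_x$ for $g\in C(X)$. Moreover, $\sum_xP_x\xi=\xi$ for all $\xi\in\ell^p$.
\end{lemma}

\begin{proof}
Since $\ell^p$ is weakly sequentially complete, $\pi$ is given by integration against a strongly countably additive spectral measure $P$ \cite[Theorem XVII.2.5]{DS}. So $\pi$ extends to the bounded Borel functions with the same norm. Put $P_x=P(\{x\})$. Only the last assertion needs proof.

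If it fails, there is a unit vector $\xi$ with $P_x\xi=0$ for all $x$. The complex measures $\nu_k(E)=(P(E)\xi)(k)$ are then nonatomic. Choose Borel functions $r_j\colon X\to\{\pm1\}$ that are pairwise orthogonal with respect to $\sum_k2^{-k}|\nu_k|$. The vectors $\pi(r_j)\xi$ tend to $0$ coordinatewise, and their norms lie between $\|\pi\|^{-1}$ and $\|\pi\|$. After passing to a subsequence, they are equivalent to the unit vector basis of $\ell^p$. Thus, for $g_\epsilon=\sum_{j\le m}\epsilon_jr_j$ with $\epsilon_j=\pm1$,
\begin{equation}\label{a}\tag{a}
\|\pi(g_\epsilon)\xi\|^p\asymp m,
\end{equation}
with constants independent of $m$ and $\epsilon$.

Let $\mathcal P$ be a finite Borel partition on whose members $r_1,\dots,r_m$ are constant, and let $g$ be constant on each member. Changing the signs of the values of $g$ changes $\|\pi(g)\xi\|$ by a factor of at most $\|\pi\|$. Khintchine's inequality therefore gives
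\[\|\pi(g)\xi\|^p\asymp\sum_k\Bigl(\sum_{E\in\mathcal P}|g(E)|^2|\nu_k(E)|^2\Bigr)^{p/2},\]
with constants depending only on $p$ and $\|\pi\|$. Apply this to $g=1$ and to $g=g_\epsilon$, and note that the mean of $|g_\epsilon(E)|^2$ over $\epsilon$ is $m$. By Jensen's inequality, the mean of $\|\pi(g_\epsilon)\xi\|^p$ is at most a constant times $m^{p/2}$ if $p<2$, and at least a positive constant times $m^{p/2}$ if $p>2$. Either bound contradicts \eqref{a} for large $m$.
\end{proof}

The second lemma is a quantitative form of the classical fact that hermitian operators on $\ell^p$ are diagonal (see \cite{Tam} and \cite[Section 2]{CGT}).

\begin{lemma}\label{hermitian}
There is a constant $K$, depending only on $p$, with the following property. If $I$ is countable, $M\in\B(\ell^p(I))$, and $\|1\pm itM\|\le1+t\eps$ for some $t,\eps>0$, then the off-diagonal part of $M$ has norm at most $K\eps$.
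\end{lemma}

\begin{proof}
If $\xi$ is a unit vector with norming functional $\xi^*$, then the hypothesis gives $|\operatorname{Im}\langle M\xi,\xi^*\rangle|\le\eps$. Let $J\subseteq I$. Take unit vectors $\zeta_1,\zeta_2$ with norming functionals $\zeta_1^*,\zeta_2^*$, supported in $J$ and $I\setminus J$ respectively. Put $m_{jk}=\langle M\zeta_k,\zeta_j^*\rangle$. Fix distinct $a,b>0$ with $a^p+b^p=1$.

For $z\in\T$, the unit vector $a\zeta_1+zb\zeta_2$ is normed by $a^{p-1}\zeta_1^*+\bar zb^{p-1}\zeta_2^*$. Comparing $z$ with $-z$, and then varying $z$, we get
\[ab\,|a^{p-2}m_{12}-b^{p-2}\overline{m_{21}}|\le\eps.\]
The same holds with $a$ and $b$ interchanged. Since $a^{p-2}\ne b^{p-2}$, it follows that $|m_{12}|\le K'\eps$ for a constant $K'$. Hence $\|1_JM1_{I\setminus J}\|\le K'\eps$. The off-diagonal part of $M$ is four times the mean of $1_JM1_{I\setminus J}$ over a uniformly random subset $J$.
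\end{proof}

From now on $\G$, $\Hh$ and $\phi$ are as in Theorem \ref{local}, and $A=F^p(\G)$ and $B=F^p(\Hh)$. As in the rigidity theory of Roe algebras \cite{SW,BV}, we implement $\phi$ by an operator and study its large matrix entries.

\begin{proposition}\label{spatial}
There are free units $x_0\in X$ and $y_0\in Y$, with orbits $X_0$ and $Y_0$, and a bounded invertible operator $T\colon\ell^p(X_0)\to\ell^p(Y_0)$ such that $\phi(a)=TaT^{-1}$ for $a\in A$, $T_{y_0x_0}=1$, and $(T^{-1})_{x_0y_0}\ne0$.
\end{proposition}

\begin{proof}
Let $y\in Y$ be free. Put $\pi=\lambda_y\circ\phi$, and let $P_x$ be given by Lemma \ref{atomic}. Put $m(x,y)=(P_x)_{yy}=\lim_{g\to x}\phi(g)(y)$. This is a Borel function of $y$, and $\sum_xm(x,y)=1$.

If $a\in C_c(\G)$ vanishes on the isotropy group at $x$, then $gag\to0$ as $g\to x$, so $P_x\pi(a)P_x=0$. In particular,
\begin{equation}\label{b}\tag{b}
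P_x\pi(a)P_x=a(x)P_x\qquad\text{for }a\in A\text{ when }x\text{ is free}.
\end{equation}
For any $x$, the isotropy group is abelian. So if $a,a'\in C_c(\G)$ and $g$ is a bump at $x$ with small support, then $aga'-a'ga$ vanishes on that group. Letting $g\to x$, we find that $P_x\pi(A)P_x$ is commutative. By (F1), $P_x$ has rank at most one, and so its diagonal entries are absolutely summable.

We claim that $m(x_0,y_0)\ne0$ for some pair of free units. Suppose not. Only countably many units of $\G$ are not free, so there are $x\in X$ and $\delta>0$ such that the set $Z$ of free $y$ with $|m(x,y)|\ge\delta$ is nonmeagre. Then $Z$ is comeagre in some nonempty open set $V$. The saturation of a meagre set is meagre, so some free orbit misses $V\setminus Z$. This orbit is dense and $Y$ has no isolated points, so it meets $Z$ in an infinite set. This contradicts the summability of the diagonal of $P_x$ and proves the claim.

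Now take $y=y_0$ and $\xi=P_{x_0}\delta_{y_0}\ne0$. For every bump $g$ at $x_0$ we have $\pi(a)\xi=\pi(ag)\xi$. By (F2), $\|\pi(a)\xi\|\le\|\phi\|\|\xi\|\|a\delta_{x_0}\|$. Hence $Ta\delta_{x_0}=\pi(a)\xi$ defines a bounded operator with $Ta=\phi(a)T$.

Let $\theta$ be a finitely supported functional of norm one on $\ell^p(X_0)$. By using bisections with disjoint sources and H\"older's inequality, we find $a'\in C_c(\G)$ with $\|a'\|\le1$ whose row at $x_0$ is $\theta$. By \eqref{b},
\[\langle a\delta_{x_0},\theta\rangle\xi=(a'a)(x_0)\xi=P_{x_0}\pi(a')Ta\delta_{x_0}.\]
So $T$ is bounded below. Its range is closed and $B$-invariant, so $T$ is invertible by (F1). Finally, $P_{x_0}=T1_{\{x_0\}}T^{-1}$ gives $T_{y_0x_0}(T^{-1})_{x_0y_0}=m(x_0,y_0)\ne0$, and we rescale $T$.
\end{proof}

Let $T'$ be the multiple of $T^{-1}$ with $T'_{x_0y_0}=1$. Then $TAT'=B$ and $T'BT=A$. We make no further use of the assumption on isotropy, so what follows is symmetric in $T$ and $T'$. Limits are taken as $W\to x_0$ and $V\to y_0$.

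\begin{lemma}\label{tensor}
We have $\|1_VT1_W\|\to1$ and $\|1_WT'1_V\|\to1$.
\end{lemma}

\begin{proof}
The norms $\|1_VT1_W\|$ decrease to some $t\ge1$. We first show that for $z\in B$ and $\lambda=(zT)_{y_0x_0}$,
\begin{equation}\label{c}\tag{c}
\|1_V(z-\lambda)T1_W\|\to0.
\end{equation}
If $b$ is a bump at $y_0$, then $T^{-1}b(z-\lambda)T\in A$. So (F2) gives
\[\lim_{W\to x_0}\|b(z-\lambda)T1_W\|\le\|T\|\|T^{-1}\|\|b(z-\lambda)T\delta_{x_0}\|.\]
The right-hand side tends to $0$ as $b\to y_0$, because the vector $(z-\lambda)T\delta_{x_0}$ vanishes at $y_0$. This proves \eqref{c}.

Let $F\subseteq X_0$ and $F'\subseteq Y_0$ be finite. For $x\in F$, let $a_x\in C_c(\G)$ be supported in an open bisection and equal to $1$ near the arrow from $x_0$ to $x$. For $y\in F'$, choose $b_y\in C_c(\Hh)$ in the same way for the arrow from $y$ to $y_0$. Taking $z=b_y\phi(a_x)$ in \eqref{c} gives
\[\|1_Vb_yTa_x1_W-T_{yx}1_VT1_W\|\to0.\]
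For small $V$ and $W$, the block matrix $(1_Vb_yTa_x1_W)_{y\in F',x\in F}$ is a submatrix of $T$, up to relabelling. We have just seen that it is close to $(1_{F'}T1_F)\otimes(1_VT1_W)$. Hence $\|T\|\ge\|1_{F'}T1_F\|\,t$. Taking the supremum over $F$ and $F'$ gives $\|T\|\ge\|T\|\,t$, so $t=1$. The second limit follows by symmetry.
\end{proof}

By H\"older's inequality, each row and each column of the matrix
\begin{equation}\label{d}\tag{d}
\bigl(|T_{yx}T'_{xy}|\bigr)_{y\in V\cap Y_0,\ x\in W\cap X_0}
\end{equation}
has sum at most $\|1_VT1_W\|\|1_WT'1_V\|$. Fix neighbourhoods $V_*$ and $W_*$ for which this product is less than $4/3$. Say that $x\in W_*\cap X_0$ and $y\in V_*\cap Y_0$ are \emph{matched}, and write $y=\sigma(x)$, if $|T_{yx}T'_{xy}|>2/3$. Then $\sigma$ is a partial bijection and $\sigma(x_0)=y_0$. Put $d(x)=T_{\sigma(x)x}$ and $d'(x)=T'_{x\sigma(x)}$. Let $D$ and $D'$ be obtained from $T$ and $T'$ by keeping only the entries at matched pairs.

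\begin{proposition}\label{monomial}
The map $\sigma$ is defined at all points of $X_0$ near $x_0$. As $x\to x_0$, we have $\sigma(x)\to y_0$, $|d(x)|\to1$ and $|d'(x)|\to1$. The corresponding statements hold for $\sigma^{-1}$. Moreover,
\[\|1_V(T-D)1_W\|\to0\qquad\text{and}\qquad\|1_W(T'-D')1_V\|\to0.\]
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. Implied constants in this proof depend only on $p$. Choose $V_1\subseteq V_*$ and $W_1\subseteq W_*$ for which both norms in Lemma \ref{tensor} are at most $1+\eta$. Choose a bump $e$ at $x_0$, supported in $W_1$, with $|(TeT')_{y_0y_0}-1|<\eta$. By (F3), every sufficiently small $V\subseteq V_1$ satisfies
\[\|1_V(TeT'-1)1_V\|\le\eta.\]
Given such a $V$, we find in the same way a bump $b$ at $y_0$, supported in $V$, and a neighbourhood $W$ of $x_0$ on which $e=1$, such that
\begin{equation}\label{e}\tag{e}
\|1_W(T'bT-1)1_W\|\le\eta.
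\end{equation}

For $J\subseteq W\cap X_0$, consider the operator $M_J=1_VT1_JT'1_V$ on $\ell^p(V\cap Y_0)$. Since $|e\pm i\sqrt\eta\,1_J|\le\sqrt{1+\eta}$, we have
\[\|1\pm i\sqrt\eta\,M_J\|\le(1+\eta)^{5/2}+\eta\le1+6\eta.\]
By Lemma \ref{hermitian}, the off-diagonal part of $M_J$ has norm $O(\sqrt\eta)$.

Let $x\in W\cap X_0$. The operator $M_{\{x\}}$ has rank at most one, and the trace of $bM_{\{x\}}$ is $(T'bT)_{xx}$. So $\|M_{\{x\}}\|\ge1-\eta$ by \eqref{e}. One of its diagonal entries $T_{yx}T'_{xy}$, with $y\in V$, must therefore have modulus at least $1-O(\sqrt\eta)$. Thus $\sigma(x)$ is defined and lies in $V$. As $|d(x)|$ and $|d'(x)|$ are at most $1+\eta$, both equal $1+O(\sqrt\eta)$. This proves the statements about $\sigma$, and those about $\sigma^{-1}$ follow by symmetry.

We may now take $V$ so small that each $y\in V\cap Y_0$ is matched to some $x\in W_1$ with $|T_{yx}T'_{xy}|\ge1-\eta$. The bound on the row sums in \eqref{d} then gives $(M_J)_{yy}=O(\eta)$ for $y\notin\sigma(J)$. So if $L\subseteq V\cap Y_0$ is disjoint from $\sigma(J)$, then $\|1_LM_J\|=O(\sqrt\eta)$. By \eqref{e},
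\[1_LT1_J=1_LM_J\,bT1_J+O(\eta)=O(\sqrt\eta).\]
Let $L$ be a uniformly random subset of $V\cap Y_0$, and let $J=\{x\in W\cap X_0:\sigma(x)\notin L\}$. The mean of $4\cdot1_LT1_J$ is $1_V(T-D)1_W$, which therefore has norm $O(\sqrt\eta)$. This norm decreases with $V$ and $W$, so it tends to $0$. The last limit follows by symmetry.
\end{proof}

\begin{proposition}\label{groupoid}
There are open neighbourhoods $W$ of $x_0$ and $V$ of $y_0$ and an isomorphism $c\colon\G|_W\to\Hh|_V$ whose restriction to $W\cap X_0$ is $\sigma$ and maps this set onto $V\cap Y_0$.
\end{proposition}

\begin{proof}
If $\gamma$ is the arrow from $x$ to $x'$, where $x$ and $x'$ are in the domain of $\sigma$, let $c(\gamma)$ be the arrow from $\sigma(x)$ to $\sigma(x')$. Then $(DaD')_{\sigma(x')\sigma(x)}=d(x')a(\gamma)d'(x)$. By Proposition \ref{monomial}, there are neighbourhoods $W_1$ and $V_1$ such that
\begin{equation}\label{f}\tag{f}
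\bigl||(TaT')(c(\gamma))|-|a(\gamma)|\bigr|\le\tfrac14,\qquad
\bigl||(T'bT)(\gamma)|-|b(c(\gamma))|\bigr|\le\tfrac14
\end{equation}
whenever $a\in C_c(\G|_{W_1})$ and $b\in C_c(\Hh|_{V_1})$ have norm at most $1$, $\gamma\in\G|_{W_1}$, and $c(\gamma)$ is defined and lies in $\Hh|_{V_1}$.

Choose an open neighbourhood $W_2\subseteq W_1$ of $x_0$ such that $\sigma$ maps $W_2\cap X_0$ into a compact subset of $V_1$. Suppose that arrows $\gamma_n\in\G|_{W_2\cap X_0}$ converge to $\gamma\in\G|_{W_2}$. Use \eqref{f} with $a=1$ near $\gamma$. Since $TaT'\in C_0(\Hh)$, the arrows $c(\gamma_n)$ stay in a compact subset of $\Hh$. Their limit points lie in $\Hh|_{V_1}$. If there were two, we could take $b$ equal to $1$ near one and to $0$ near the other. Then \eqref{f} would give both $|(T'bT)(\gamma)|\ge3/4$ and $|(T'bT)(\gamma)|\le1/4$. So $c(\gamma_n)$ converges.

It follows that $c$ extends to a continuous homomorphism $c\colon\G|_{W_2}\to\Hh$. By symmetry, its inverse extends to a continuous homomorphism $c'\colon\Hh|_{V_2}\to\G$ for some open neighbourhood $V_2$ of $y_0$. Put $W=\{x\in W_2:c(x)\in V_2\}$ and $V=\{y\in V_2:c'(y)\in W_2\}$. By density, $c$ and $c'$ restrict to mutually inverse maps between $\G|_W$ and $\Hh|_V$.
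\end{proof}

We now fix such $W$ and $V$, so small that $|d|$ and $|d'|$ take values in $[1/2,2]$ on $W\cap X_0$. We write $\sigma$ also for the homeomorphism $c|_W\colon W\to V$. Define $\Sigma\delta_x=\delta_{\sigma(x)}$ for $x\in W\cap X_0$ and $\Sigma\delta_x=0$ otherwise, and let $\Sigma^t$ be the transposed matrix. Functions on $W\cap X_0$ are extended by $0$.

\begin{proposition}\label{member}
Let $\theta=d/|d|$, $U=\Sigma\theta$ and $U^\dagger=\bar\theta\,\Sigma^t$. Then $TgU^\dagger$ and $UgT^{-1}$ belong to $B$ for every $g\in C_c(W)$.
\end{proposition}

\begin{proof}
Put $R=Td^{-1}\Sigma^t$, so that $R_{yy}=1$ for $y\in V\cap Y_0$. For $g\in C_c(W)$ write $\tilde g=g\circ\sigma^{-1}$. The main point is to show that $R\tilde g\in B$. Let $\eps>0$ be small. Implied constants may depend on $T$ and $T'$.

We first approximate $T$ near $x_0$. By Proposition \ref{monomial}, there is a bump $b$ at $y_0$ such that $|(T'bT)_{x_0x_0}-1|<\eps$ and $\|b(T-\Sigma d)1_{W_\eps}\|\le\eps$ for all small neighbourhoods $W_\eps\subseteq W$ of $x_0$. Choose a bump $e$ at $x_0$ with $\|(eT'bT-1)\delta_{x_0}\|<\eps$. By (F2) we may assume that $\|(eT'bT-1)1_{W_\eps}\|\le\eps$. With $z=TeT'b\in B$, this gives
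\[T1_{W_\eps}=z\Sigma d1_{W_\eps}+O(\eps),\qquad\|z\|=O(1).\]

Next let $x\in W$ be arbitrary. By minimality there is an open bisection $S\subseteq\G|_W$ with $x\in s(S)$ and $r(S)\subseteq W_\eps$. Choose $a\in C_c(S)$ with $0\le a\le1$ that equals $1$ on $S\cap s^{-1}(N)$ for an open neighbourhood $N\subseteq s(S)$ of $x$. Put $a^t(\gamma)=a(\gamma^{-1})$. Then
\[T1_N=\phi(a^t)Ta1_N=\phi(a^t)z\Sigma d\,a1_N+O(\eps).\]
Multiplying on the right by $d^{-1}\Sigma^t$, we get
\[R1_{\sigma(N)}=z'k+O(\eps),\qquad z'=\phi(a^t)z(a\circ c^{-1})\in B.\]
Here $k$ is a function on $\sigma(N)\cap Y_0$ whose values are quotients of two values of $d$, so $1/4\le|k|\le4$. Comparing diagonal entries gives $z'(y)k(y)=1+O(\eps)$. Since $z'$ is continuous on $Y$, we can shrink $N$ so that $k$ is within $O(\eps)$ of a constant. Thus every point of $W$ has an open neighbourhood $N$ such that
\begin{equation}\label{g}\tag{g}
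\|(R-z_N)1_{\sigma(N)}\|=O(\eps)\qquad\text{for some }z_N\in B.
\end{equation}

We patch these approximations together without adding up their errors. Let $g\in C_c(W)$. Cover its support by finitely many such sets $N_i$. Choose nonnegative $h_i\in C_c(N_i)$ whose sum is at most $1$ and equals $1$ on the support of $g$. Put $g_i=h_i^{1/p}$ and $g_i'=h_i^{1-1/p}$, where $g_i'=1$ if $p=1$. By H\"older's inequality, $\|\sum_ig_i'M_i\tilde g_i\|\le\max_i\|M_i\|$ for any operators $M_i\colon\ell^p(Y_0)\to\ell^p(X_0)$. Since $R\tilde g=\sum_i\phi(g_i')R\tilde g_i\tilde g$, we have
\[R\tilde g-\sum_i\phi(g_i')z_{N_i}\tilde g_i\tilde g=T\Bigl(\sum_ig_i'\,T^{-1}(R-z_{N_i})1_{\sigma(N_i)}\,\tilde g_i\Bigr)\tilde g.\]
By \eqref{g}, the right-hand side has norm $O(\eps)\|g\|$. Hence $Tgd^{-1}\Sigma^t=R\tilde g\in B$.

By symmetry $T'\Sigma(d')^{-1}g\in A$, and applying $\phi$ gives $\Sigma(d')^{-1}gT^{-1}\in B$. Multiplying by $Tgd^{-1}\Sigma^t$, we get $\Sigma g^2(dd')^{-1}\Sigma^t\in B$. So $dd'$ extends continuously to $W$, and therefore $\Sigma dgT^{-1}\in B$ for all $g\in C_c(W)$.

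It remains to show that $|d|$ extends continuously to $W$, for then we can absorb it into $g$. Let $a\in C_c(\G|_W)$, and choose $g\in C_c(W)$ with $gag=a$. Then
\[\Sigma d\,a\,d^{-1}\Sigma^t=(\Sigma dgT^{-1})\,\phi(a)\,(Tgd^{-1}\Sigma^t)\in B.\]
It follows that
\begin{equation}\label{h}\tag{h}
\gamma\mapsto d(r(\gamma))/d(s(\gamma))\quad\text{extends continuously to }\G|_W.
\end{equation}
Any $x\in W$ is in the source of an open bisection whose range is as close to $x_0$ as we wish. Since $|d|$ tends to $1$ at $x_0$, \eqref{h} shows that the oscillation of $|d|$ at $x$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{h}, the map $\gamma\mapsto\theta(r(\gamma))\overline{\theta(s(\gamma))}$ extends to a continuous homomorphism $\kappa\colon\G|_W\to\T$. We have $\psi(a)=UaU^\dagger$, so $\psi$ is isometric. Choose $g\in C_c(W)$ equal to $1$ on an open neighbourhood $W'$ of $x_0$, and put $w=TgU^\dagger$ and $w'=UgT^{-1}$. These lie in $B$ by Proposition \ref{member}, and the required identities hold for $W'$ and $\sigma(W')$. If $W'\subseteq W$ is compact and open, take $g=1_{W'}$.
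\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $(4)\implies(3)\implies(2)\implies(1)$ are clear. Assume (1), and apply the above to $\G=\G_\alpha$ and $\Hh=\G_\beta$. Identify $X_0$ and $Y_0$ with $\Z$ by $n\mapsto\alpha^n(x_0)$ and $n\mapsto\beta^n(y_0)$.

Let $W'$ be an open neighbourhood of $x_0$ with closure in $W$. By minimality, $W'\cap X_0$ and its image under $\sigma$ are subsets of $\Z$ with bounded gaps. The arrows of $\G|_{\overline{W'}}$ of degree at most a given bound in absolute value form a compact set, so their images under $c$ have bounded degree. The same holds for $c^{-1}$. Hence the restriction of $\sigma$ to $W'\cap X_0$ extends to a quasi-isometry of $\Z$. Every quasi-isometry of $\Z$ is within bounded distance of a monotone map. After replacing $\beta$ by $\beta^{-1}$ if necessary, we get a nondecreasing quasi-isometry $\rho\colon\Z\to\Z$ within bounded distance of $\sigma$ on $W'\cap X_0$.

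Call an operator $M$ \emph{controlled} if there is an integer $l\ge0$ such that $M_{kn}=0$ whenever $|k-\rho(n)|>l$. Let $\mathcal C$ be the norm closure of the controlled operators. Then $B\mathcal CA\subseteq\mathcal C$. Choose $g'\in C_c(W)$ equal to $1$ on $W'$. For $g\in C_c(W')$, Proposition \ref{member} gives
\[Tg=(Tg'U^\dagger)(Ug)\in\mathcal C.\]
By minimality we can write $1$ as a finite sum $\sum_iu_\alpha^{n_i}g_iu_\alpha^{-n_i}$ with $g_i\in C_c(W')$. Therefore
\[T=\sum_i\phi(u_\alpha^{n_i})Tg_iu_\alpha^{-n_i}\in\mathcal C.\]

As $T$ is invertible, there is an invertible controlled operator $M$, say with constant $l$. Let $m\le n$. The columns $m,\dots,n$ of $M$ are linearly independent and supported in $[\rho(m)-l,\rho(n)+l]$. The rows $k$ with $\rho(m)+l<k<\rho(n)-l$ are linearly independent and supported in $[m,n]$. Counting dimensions gives
\[|(\rho(n)-\rho(m))-(n-m)|\le2l+2.\]

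Consequently the continuous homomorphism $\Delta(\gamma)=\deg c(\gamma)-\deg\gamma$ from $\G|_{W'}$ to $\Z$ is bounded on a dense set, and hence bounded. We finish with a Gottschalk--Hedlund argument. Let $S\subseteq\G|_{W'}$ be a nonempty open bisection on which $\Delta$ takes its maximum, and put $W''=r(S)$. Given $\gamma\in\G|_{W''}$, choose $\gamma'\in S$ with $r(\gamma')=s(\gamma)$. Then $\Delta(\gamma\gamma')\le\Delta(\gamma')$, so $\Delta(\gamma)\le0$. The same applies to $\gamma^{-1}$, so $c$ preserves degrees on $\G|_{W''}$. The formula
\[f(\alpha^n(x))=\beta^n(\sigma(x)),\qquad x\in W'',\ n\in\Z,\]
therefore defines a continuous map $f\colon X\to Y$ with $f\circ\alpha=\beta\circ f$. The same construction with $c^{-1}$ gives its inverse. Thus (4) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inner}]
(i) Use the map $f$ just constructed to identify $Y$ with $X$, $\beta^{\pm1}$ with $\alpha$, and $B$ with $A$. Then $Y_0=X_0$, and $\sigma$ is the identity on $W''$. By Proposition \ref{member}, $Tg\bar\theta$ and $\theta gT^{-1}$ are in $A$ for $g\in C_c(W'')$. Since $Tu_\alpha=\phi(u_\alpha)T$, we can translate this statement by powers of $\alpha$. We get a finite open cover $(W_i)$ of $X$ and functions $\theta_i\colon W_i\cap X_0\to\T$ such that
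\[Tg\bar\theta_i\in A\quad\text{and}\quad\theta_igT^{-1}\in A\qquad\text{for }g\in C_c(W_i).\]

Multiplying these elements shows that $\theta_i\bar\theta_j$ extends continuously to $W_i\cap W_j$. The extensions are the transition functions of a line bundle over $X$, which is trivial because $\check H^2(X,\Z)=0$. After multiplying each $\theta_i$ by a function in $C(W_i,\T)$, we may thus assume that the $\theta_i$ are restrictions of one function $\vartheta\colon X_0\to\T$. By a partition of unity, $w=T\bar\vartheta$ and $w^{-1}=\vartheta T^{-1}$ are in $A$. Now $w^{-1}\phi(a)w=\vartheta a\bar\vartheta$. This map fixes $C(X)$ and sends $u_\alpha$ to $\omega u_\alpha$, where $\omega$ is a unimodular diagonal operator. As $\omega\in A$, it is continuous.

(ii) Apply Theorem \ref{local} with $W$ a cylinder set. There is a compact open bisection with source $X$ and range $W$. Let $a$ and $a'$ be the indicator functions of this bisection and its inverse, so that $aa'=1_W$ and $a'a=1$. The set $V$ is a disjoint union of, say, $k$ cylinder sets. In $K_0(\Oo_n^p)$ we have
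\[k[1]=[1_V]=[\phi(1_W)]=[1],\]
so $k\equiv1$ modulo $n-1$. Hence $X$ is also a disjoint union of $k$ cylinder sets, and there is a compact open bisection with source $X$ and range $V$. It gives elements $b$ and $b'$ with $bb'=1_V$ and $b'b=1$. The element $w_0=\phi(a')wb$ has inverse $b'w'\phi(a)$, and
\[w_0^{-1}\phi(z)w_0=b'\psi(aza')b\qquad\text{for }z\in\Oo_n^p,\]
where $\psi$ is extended by continuity. The right-hand side is an isometric diagonal preserving automorphism.
\end{proof}

\end{document}
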